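# Free pro-$p$ extensions of number fields without Leopoldt's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leopoldt's conjecture implies that a free pro-$p$ Galois group over a number field $K$ has rank at most $r_2+1$. We prove this bound unconditionally for every totally imaginary $K$ whose $p$-adic completions contain the $p$th roots of unity. This covers all totally imaginary fields when $p=2$, and all fields containing $\mu_p$ when $p$ is odd. The bound follows from a local-global inequality valid for all $K$ and $p$. When $\mu_p\subset K$, we also bound the Euler characteristic of any Galois group over $K$ which is a free product of free and Demushkin groups.

## 1. Introduction

### 1.1. Our results

Let $p$ be a prime, and let $K$ be a number field with $r_2$ complex places. Write $\rho_p(K)$ for the largest $r$ such that the free pro-$p$ group of rank $r$ is a Galois group over $K$. The cyclotomic $\mathbf Z_p$-extension shows that $\rho_p(K)\ge 1$. A free pro-$p$ group of rank $r$ has abelianization $\mathbf Z_p^r$, so Leopoldt's conjecture predicts that
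$$\rho_p(K)\le r_2+1. \tag{$*$}$$
We study the problem of proving $(*)$ unconditionally. For a place $v\mid p$ of $K$, put $n_v=[K_v:\mathbf Q_p]$ and
$$\delta_v=\begin{cases}\lfloor n_v/2\rfloor&\text{if }\mu_p\subset K_v,\\ n_v&\text{otherwise.}\end{cases}$$

**Theorem A.** *For every number field $K$ and every prime $p$,*
$$\rho_p(K)\le 1+\sum_{v\mid p}\delta_v .$$
*In particular, $(*)$ holds if $K$ is totally imaginary and $\mu_p\subset K_v$ for all $v\mid p$.*

The local condition is automatic for $p=2$. For that prime the theorem often improves on $(*)$. For example, if $2$ splits completely in $K$, then $\rho_2(K)=1$, however large $r_2$ may be (Corollary 3.2.1).

The Galois groups with restricted ramification whose structure is best understood are free products of free groups and Demushkin groups. Our second result treats all such products. We write $d(G)$ for the minimal number of generators of a pro-$p$ group $G$, and $\amalg$ for the free pro-$p$ product.

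**Theorem B.** *Let $K$ be a number field containing $\mu_p$. Suppose that*
$$Q=F\amalg D_1\amalg\cdots\amalg D_k$$
*is a Galois group over $K$, where $F$ is free pro-$p$ of finite rank and the $D_j$ are infinite Demushkin groups. Then*
$$-\chi(Q)=d(Q)-k-1\le \tfrac12[K:\mathbf Q].$$
*In particular, a Demushkin Galois group over $K$ has at most $\frac12[K:\mathbf Q]+2$ generators.*

For totally imaginary $K$, this is the bound that Leopoldt's conjecture gives when it is applied to the finite layers of the extension. Both theorems are sharp. If $p$ is an odd regular prime, then the maximal pro-$p$ extension of $\mathbf Q(\mu_p)$ unramified outside $p$ has a free Galois group of rank $(p+1)/2$ [Sha].

We do not prove $(*)$ in general. Theorem A falls short of it whenever $\sum_v\delta_v>r_2$. This can happen if $K$ has a real place, or if some $K_v$ does not contain $\mu_p$. We also prove no new case of Leopoldt's conjecture itself.

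### 1.2. History and motivation

The invariant $\rho_p(K)$ was studied by Yamagishi [Yam], who recorded $(*)$ as a consequence of Leopoldt's conjecture and gave examples in which the inequality is strict. Lannuzel and Nguyen Quang Do [LN] and McCallum [McC] related the existence of free extensions of rank $r_2+1$ to Greenberg's pseudo-nullity conjecture. For the work of Kuz'min and Wingberg on Galois groups that split as free products of decomposition groups, see [NSW, Ch. X, §9].

As far as we know, the earlier results giving $(*)$ rely on some form of Leopoldt's conjecture being known for $K$, or for an extension of $K$. One such case is Brumer's theorem for abelian fields [Bru]. For an arbitrary number field, Waldschmidt [Wal] proved that the $p$-adic rank of the units is at least half their rank. For totally imaginary $K$, this gives
$$\rho_p(K)\le \tfrac12(3r_2+1).$$
Under its local hypothesis, Theorem A replaces this by the conjectured bound $r_2+1$, and it uses no transcendence theory.

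The local analogue of our problem was solved long ago. The largest rank of a free pro-$p$ Galois group over $K_v$ is $1+\delta_v$. This is due to Shafarevich if $\mu_p\not\subset K_v$ (see [NSW, Ch. VII, §5]), and to Sonn [Son] otherwise. Theorem A can therefore be written as
$$\rho_p(K)-1\le\sum_{v\mid p}\bigl(\rho_p(K_v)-1\bigr).$$

### 1.3. A sketch of the proofs

The abelianization of a finitely generated pro-$p$ Galois group over $K$ is generated, up to finite index, by the decomposition groups above $p$. If the group is free, then so are these decomposition groups. Their cup products therefore vanish, and local duality bounds their ranks by $1+\delta_v$. This gives the desired inequality with an error of $1$ for each place above $p$.

To remove the error, we apply the same argument to open subgroups of large index $m$. The ranks grow linearly in $m$, while the number of contributing places is $o(m)$. Dividing Betti numbers by the index in this way is the idea behind Lück's approximation theorem [Lüc], although we use no results about $L^2$-invariants.

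In Theorem B, a decomposition group may have Demushkin factors on which the local cup product is nondegenerate. Such a factor can be twice as large as a free factor could be. However, the reciprocity law for the Brauer group forces it to occur at least twice among the local groups, whereas it contributes only once to the global abelianization. These two factors of $2$ cancel.

### 1.4. Notation, conventions, and background material

Subgroups are closed, homomorphisms are continuous, and generation is topological. We write $H^i(G)=H^i(G,\mathbf F_p)$. For a finitely generated pro-$p$ group $G$, put
$$d(G)=\dim H^1(G),\qquad b(G)=\dim_{\mathbf Q_p}\bigl(G^{\mathrm{ab}}\otimes_{\mathbf Z_p}\mathbf Q_p\bigr).$$
Then $b(G)\le d(G)$. If $H^2(G)$ is finite, then $G$ has a presentation with $d(G)$ generators and $\dim H^2(G)$ relations, so that
$$b(G)\ge d(G)-\dim H^2(G). \tag{1}$$

**1.4.1. Euler characteristics.** Suppose that $G$ has cohomological dimension at most $2$ and finite cohomology. Put $\chi(G)=1-d(G)+\dim H^2(G)$. For an open subgroup $U$ of index $m$, we have $\chi(U)=m\chi(G)$ [NSW, Ch. III, §3]. With (1), this gives
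$$b(U)\ge 1-m\chi(G). \tag{2}$$

**1.4.2. Free groups.** A pro-$p$ group is free if and only if its $H^2$ vanishes. Subgroups of free pro-$p$ groups are free, so the nontrivial ones are infinite. A subgroup of index $m$ in a free pro-$p$ group of rank $r$ has rank $1+m(r-1)$. See [Ser, Ch. I, §4.2].

**1.4.3. Demushkin groups.** A finitely generated pro-$p$ group $D$ is *Demushkin* if $\dim H^2(D)=1$ and the cup product on $H^1(D)$ is nondegenerate. If $D$ is infinite, then it has cohomological dimension $2$, and $d(D)\ge2$. In that case its subgroups of infinite index are free, and each open subgroup $E$ is Demushkin with
$$d(E)-2=[D:E]\,(d(D)-2). \tag{3}$$
See [Ser, Ch. I, §4.5] and [NSW, Ch. III, §§7, 9].

**1.4.4. Free products.** Let $G=G_0\amalg\cdots\amalg G_k$. For $i\geq 1$, restriction gives an isomorphism
$$H^i(G)\xrightarrow{\ \sim\ }\bigoplus_jH^i(G_j) \tag{4}$$
[NSW, Ch. IV, §1].

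We also use the Kurosh subgroup theorem of Herfort and Ribes [HR]. It states that if $H\subset G$ is finitely generated, then there are a free pro-$p$ group $F'$ and sets $S_j$ of representatives for $H\backslash G/G_j$ such that
$$H=F'\amalg\coprod_j\coprod_{s\in S_j}\bigl(H\cap sG_js^{-1}\bigr). \tag{5}$$
All but finitely many of these factors are trivial.

## 2. Global and local estimates

### 2.1. Class field theory

Let $M/L$ be a Galois extension of a number field $L$, whose group $U$ is a finitely generated pro-$p$ group. For each place $w$ of $L$, choose a decomposition group $U_w\subset U$.

**Lemma 2.1.1.** *The map*
$$\bigoplus_{w\mid p}U_w^{\mathrm{ab}}\otimes\mathbf Q_p\longrightarrow U^{\mathrm{ab}}\otimes\mathbf Q_p$$
*is surjective.*

*Proof.* If it is not, then there is a surjection $U\to\mathbf Z_p$ which is trivial on every $U_w$ with $w\mid p$. The corresponding $\mathbf Z_p$-extension of $L$ is unramified above $p$. Every $\mathbf Z_p$-extension is unramified at all other places, including the infinite ones [Was, Prop. 13.2]. This contradicts the finiteness of the class group of $L$. ∎

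### 2.2. Local duality

Let $\mathcal K/\mathbf Q_p$ be an extension of degree $n$, and let $H$ be a pro-$p$ quotient of its absolute Galois group $G_{\mathcal K}$. Inflation embeds $H^1(H)$ in $H^1(G_{\mathcal K})$. By local class field theory, the latter space has dimension $n+2$ if $\mu_p\subset\mathcal K$, and dimension $n+1$ otherwise. In particular, $H$ is finitely generated.

If $\mu_p\subset\mathcal K$, then the cup product
$$H^1(G_{\mathcal K})\times H^1(G_{\mathcal K})\to H^2(G_{\mathcal K})\cong\mathbf F_p$$
is perfect [Ser, Ch. II, §5]. We call it the *local pairing*.

**Lemma 2.2.1.** *Suppose that $\mu_p\subset\mathcal K$, and let $t$ be the rank of the restriction of the local pairing to $H^1(H)$. Then*
$$d(H)-\frac t2\le\frac n2+1.$$
*If $H$ is free, then $t=0$.*

*Proof.* Put $W=H^1(H)$. The radical of the restricted pairing has dimension $d(H)-t$. It lies in $W^\perp$, which has dimension $n+2-d(H)$. This gives the inequality. The restricted pairing factors through $H^2(H)$, which vanishes if $H$ is free. ∎

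### 2.3. Passing up a tower

Let $M/K$ be a Galois extension whose group $Q$ is an infinite, finitely generated pro-$p$ group. For each $v\mid p$, choose a decomposition group $Q_v$.

**Convention 2.3.1.** We let $U$ run through a decreasing sequence of open normal subgroups of $Q$ with trivial intersection. We put
$$L=M^U,\qquad m=[Q:U],\qquad m_v=[Q_v:Q_v\cap U].$$
The notation $o(m)$ refers to this sequence.

If $H\subset Q$ is infinite, then $[H:H\cap U]\to\infty$. Hence
$$\#(U\backslash Q/H)=\frac{m}{[H:H\cap U]}=o(m). \tag{6}$$
There are $m/m_v$ places $w$ of $L$ above $v$. For each of them, $U_w$ is conjugate in $Q$ to $Q_v\cap U$.

**Lemma 2.3.2.** *If $Q$ is torsion-free, then the number of places $w\mid p$ of $L$ with $U_w\neq1$ is $o(m)$.*

*Proof.* Such a place lies above a place $v$ with $Q_v\ne1$. This group is infinite, so (6) applies to it. ∎

## 3. Free extensions

### 3.1. The local-global inequality

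**Proposition 3.1.1.** *Let $M/K$ be a Galois extension whose group $Q$ is free pro-$p$ of finite rank $r\ge1$. Then*
$$r-1\le\sum_{v\mid p,\ Q_v\neq1}\bigl(d(Q_v)-1\bigr).$$

*Proof.* We use Convention 2.3.1. The group $U$ is free of rank $1+m(r-1)$, so $b(U)=1+m(r-1)$. Each $Q_v$ is free, and has finite rank by §2.2. Thus, for $w\mid v$,
$$d(U_w)=1+m_v\bigl(d(Q_v)-1\bigr).$$
By Lemma 2.1.1,
$$1+m(r-1)\le\sum_{w\mid p}d(U_w)=\sum_{v\mid p,\ Q_v\neq1}\Bigl(\frac m{m_v}+m\bigl(d(Q_v)-1\bigr)\Bigr).$$
Each term $m/m_v$ on the right is $o(m)$, by (6). Divide by $m$ and pass to the limit. ∎

*Proof of Theorem A.* Let $Q$ be as in Proposition 3.1.1. If $\mu_p\subset K_v$, then Lemma 2.2.1, applied to the free group $Q_v$, gives $d(Q_v)-1\le\lfloor n_v/2\rfloor$. Otherwise $d(Q_v)-1\le n_v$, by §2.2. Since every $\delta_v$ is nonnegative, the proposition gives $r-1\le\sum_{v\mid p}\delta_v$.

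If $K$ is totally imaginary and every $K_v$ contains $\mu_p$, then $\sum_v\delta_v\le\frac12[K:\mathbf Q]=r_2$. ∎

### 3.2. The prime 2

**Corollary 3.2.1.** *Let $s$ be the number of places $v\mid2$ of $K$ for which $n_v$ is odd. Then*
$$\rho_2(K)\le1+\tfrac12\bigl([K:\mathbf Q]-s\bigr).$$
*In particular:*

1. *If $K$ is totally imaginary and $s>0$, then $\rho_2(K)<r_2+1$.*
2. *If $2$ splits completely in $K$, then $\rho_2(K)=1$.*

*Proof.* Every $K_v$ contains $\mu_2$, and $\sum_v\lfloor n_v/2\rfloor=\frac12([K:\mathbf Q]-s)$. ∎

**Corollary 3.2.2.** *A free profinite Galois group over a totally imaginary number field has rank at most $r_2+1$.*

*Proof.* Its maximal pro-$2$ quotient is a free pro-$2$ group of the same rank. ∎

## 4. Free products of Demushkin groups

Throughout this section $\mu_p\subset K$, and
$$Q=\operatorname{Gal}(M/K)=F\amalg D_1\amalg\cdots\amalg D_k$$
is as in Theorem B. We may assume that $Q\neq1$. By (4), $Q$ has cohomological dimension at most $2$, and $\chi(Q)=1-d(Q)+k$. In particular, $Q$ is torsion-free.

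### 4.1. Demushkin subgroups

**Definition 4.1.1.** Let $H\subset Q$ be finitely generated. A *Demushkin subgroup* of $H$ is a subgroup $H\cap sD_js^{-1}$, with $s\in Q$, which is open in $sD_js^{-1}$.

By §§1.4.2 and 1.4.3, each factor in (5) is either free or a Demushkin subgroup of $H$. Collecting the free factors, we obtain a decomposition
$$H=F_H\amalg\coprod_{E\in\mathcal D(H)}E.$$
Here $F_H$ is free of finite rank, and $\mathcal D(H)$ is a finite set of Demushkin subgroups of $H$. We fix such a decomposition for each $H$.

Every Demushkin subgroup of $H$ is $H$-conjugate to a member of $\mathcal D(H)$, as one sees by replacing $s$ with the chosen representative of its double coset. This member is unique, because distinct members have distinct images in the Frattini quotient of $H$.

We now adopt Convention 2.3.1. The Demushkin subgroups of $U$ are all the groups $U\cap sD_js^{-1}$. By (5) and (6),
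$$\#\mathcal D(U)=\sum_{j=1}^k\#(U\backslash Q/D_j)=o(m). \tag{7}$$

**Lemma 4.1.2.** *If $U$ is small enough, then for every place $w\mid p$ of $L$, each Demushkin subgroup of $U_w$ is a Demushkin subgroup of $U$.*

*Proof.* We claim that for small $U$, every $v\mid p$, every $j$ and every $s\in Q$,
$$Q_v\cap sD_js^{-1}\text{ is open in }sD_js^{-1}\quad\Longrightarrow\quad U\cap sD_js^{-1}\subset Q_v. \tag{8}$$
For fixed $v$, $j$ and $s$, this holds once $U$ is small. Since $U$ is normal, both sides depend only on the double coset $Q_vsD_j$. By (5), the left side holds for only finitely many double cosets. This proves the claim. By normality again, (8) remains true when $Q_v$ is replaced by any conjugate $Q_v'$.

Now write $U_w=U\cap Q_v'$. If $U_w\cap sD_js^{-1}$ is open in $sD_js^{-1}$, then so is $Q'_v\cap sD_js^{-1}$. Hence (8) gives $U_w\cap sD_js^{-1}=U\cap sD_js^{-1}$. ∎

From now on we assume that $U$ is as in Lemma 4.1.2.

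### 4.2. Reciprocity

For $w\mid p$, the isomorphism (4) gives
$$H^2(U_w)=\bigoplus_{E\in\mathcal D(U_w)}H^2(E).$$
Let $\eta_{w,E}$ generate the summand indexed by $E$.

**Definition 4.2.1.** A pair $(w,E)$, with $w\mid p$ and $E\in\mathcal D(U_w)$, is *active* if $\eta_{w,E}$ has nonzero inflation to $H^2(G_{L_w})$. We put
$$t_w=\sum_{E\,:\,(w,E)\text{ active}}d(E).$$
For $D\in\mathcal D(U)$, we let $a(D)$ be the number of active pairs $(w,E)$ for which $E$ is $U$-conjugate to $D$.

By Lemma 4.1.2, each active pair is counted by exactly one $a(D)$. Therefore
$$\sum_{w\mid p}t_w=\sum_{D\in\mathcal D(U)}a(D)\,d(D). \tag{9}$$

**Lemma 4.2.2.** *For each $w\mid p$, we have $d(U_w)-t_w/2\le\frac12[L_w:\mathbf Q_p]+1$.*

*Proof.* Restriction commutes with cup products. So the decomposition
$$H^1(U_w)=H^1(F_{U_w})\oplus\bigoplus_EH^1(E)$$
is orthogonal for the local pairing. The pairing vanishes on the first summand, and on the summands for which $(w,E)$ is not active. On an active summand it is a nonzero multiple of the cup product of $E$, and so is nondegenerate. Its rank is therefore $t_w$, and Lemma 2.2.1 applies. ∎

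**Lemma 4.2.3.** *If $D\in\mathcal D(U)$ and $d(D)\ge3$, then $a(D)\ne1$.*

*Proof.* By (4), there is a class $\eta\in H^2(U)$ which is nonzero on $D$ and zero on the other members of $\mathcal D(U)$. Inner automorphisms act trivially on cohomology. So $\eta$ is nonzero on a Demushkin subgroup of $U$ exactly when that subgroup is $U$-conjugate to $D$.

A choice of primitive $p$th root of unity identifies $H^2(G_L)$ with $\operatorname{Br}(L)[p]$. Let $\alpha$ be the Brauer class obtained by inflating $\eta$. Its localization $\alpha_w$ is the inflation of $\eta|_{U_w}$.

If $w$ is infinite, then $U_w=1$, because $Q$ is torsion-free. Thus $\alpha_w=0$.

If $w$ is finite and $w\nmid p$, then $U_w$ is a quotient of the tame Galois group of $L_w$, so $d(U_w)\le2$. Every $E\in\mathcal D(U_w)$ therefore has $d(E)=2$. Such an $E$ is open in a Demushkin subgroup $D'$ of $U$, and (3) gives $d(D')=2$. So $D'$ is not conjugate to $D$, and $\eta|_E=0$. By (4), $\eta|_{U_w}=0$, and again $\alpha_w=0$.

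If $w\mid p$, then Lemma 4.1.2 gives
$$\eta|_{U_w}=\sum_Ec_{w,E}\,\eta_{w,E},\qquad c_{w,E}\in\mathbf F_p^\times,$$
where $E$ runs over the members of $\mathcal D(U_w)$ that are $U$-conjugate to $D$. Only the active terms survive inflation.

Thus, if $a(D)=1$, the class $\alpha$ has exactly one nonzero local invariant. This is impossible, since the local invariants of a global Brauer class sum to zero. ∎

### 4.3. The bound on the Euler characteristic

*Proof of Theorem B.* By Lemma 2.1.1, the space $U^{\mathrm{ab}}\otimes\mathbf Q_p$ is spanned by the images of the factors of the groups $U_w$, for $w\mid p$.

The free and inactive factors of $U_w$ together contribute at most $d(U_w)-t_w$ dimensions. The active factors that are $U$-conjugate to a given $D\in\mathcal D(U)$ all have the same image, of dimension at most $d(D)$. Hence
$$b(U)\le\sum_{w\mid p}\bigl(d(U_w)-t_w\bigr)+\sum_{D\,:\,a(D)\ge1}d(D).$$

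Suppose that $a(D)\ge1$. By Lemma 4.2.3, either $a(D)\geq 2$ or $d(D)=2$. In both cases $d(D)\le\frac12a(D)d(D)+1$. Using (9), we obtain
$$b(U)\le\sum_{w\mid p}\Bigl(d(U_w)-\frac{t_w}2\Bigr)+\#\mathcal D(U).$$

The terms with $U_w=1$ vanish. Applying Lemma 4.2.2 to the others gives
$$b(U)\le\tfrac12[L:\mathbf Q]+\#\{w\mid p:U_w\ne1\}+\#\mathcal D(U).$$
The last two terms are $o(m)$, by Lemma 2.3.2 and (7). Combining this with (2), we find that
$$1-m\chi(Q)\le\tfrac m2[K:\mathbf Q]+o(m).$$
Dividing by $m$ and passing to the limit gives $-\chi(Q)\le\frac12[K:\mathbf Q]$.

For the last assertion, an infinite Demushkin group $D$ has $-\chi(D)=d(D)-2$. The only finite Demushkin group is $\mathbf Z/2\mathbf Z$, for which the bound is trivial. ∎
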